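\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bX}{{\bf X}}
\newcommand{\vp}{\varphi}
\newcommand{\dlt}{\delta}
\newcommand{\lbd}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\sgm}{\sigma}
\newcommand{\Gm}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\begin{center}
{\Large{\bf Critical surface tension of mixed hadron-quark matter
with germs of arbitrary shape}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Coexisting hadron and quark phases can either separate into macroscopic
domains or form a mesoscopic mixture of small germs. In charged matter, the
choice is governed by a critical surface tension. For phases with unequal
Debye lengths, this quantity has so far been calculated for prescribed
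geometries. Here it is studied for germs of arbitrary shape, size, and
arrangement, in the standard model of linear screening. When the Debye lengths
differ by no more than a factor of two, the critical tension is found exactly,
by proving that no structure gains more electrostatic energy per unit area than
an isolated sphere of a definite radius. The formula in common use turns out to
be exact only for equal Debye lengths, and too small otherwise. For any ratio
of the lengths, upper and lower bounds are derived that differ by at most a
factor $8/7$. They also apply to strangelets of any shape.
\end{abstract}

\newpage

\section{Introduction}

Strongly interacting matter is believed to change from hadronic to quark
degrees of freedom when it is sufficiently heated or compressed. At small
baryon density, this change is a crossover [1]. At the densities reached inside
compact stars, many models predict a first-order transition, at which the two
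phases can coexist.

Yukalov and Yukalova [2] divided the possible mixed states into macroscopic,
mesoscopic, and microscopic ones, and stressed that their stability has to be
compared before any of them is used. They argued against the macroscopic state
and in favor of mixtures such as the mesoscopic one, whose germs are randomly
placed and irregularly shaped. They neglected electric charge and gave no
quantitative boundary between these two states.

Charge separation favors small germs [3], while surface tension opposes them
[4]. Voskresensky, Yasuhira, and Tatsumi [5] treated screened droplets and
slabs and showed that the structured phase disappears when the surface tension
exceeds a critical value. Their analytic estimate, which is the one employed
for hybrid stars [6,7], is the value for a flat interface,
\be
\label{flat}
\sgm_{flat} = \frac{\gamma}{\lbd_1+\lbd_2} \; , \qquad
\gamma \equiv \frac{(\mu_1-\mu_2)^2}{8\pi e^2} \; .
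\ee
Here $\lbd_\nu$ and $\mu_\nu$ are the Debye lengths and the electron chemical
potentials of the two neutral phases. Alford, Rajagopal, Reddy, and Steiner [8]
found the corresponding threshold for strangelets, assuming them to be
spherical. A similar problem arises in electronic phase separation [9].

A calculation for a chosen geometry gives only a lower bound on the critical
tension, since some other shape might survive longer. Arbitrary shapes have
been treated rigorously for the Yukawa interaction [10,11], which corresponds
to $\lbd_1=\lbd_2$, and for the unscreened liquid drop [12]. In those models,
the electrostatic energy is a double integral over the germs with a fixed
kernel. For $\lbd_1\neq\lbd_2$ this is no longer so, because the screening
itself depends on where the germs are.

The aim of this paper is to find the boundary between the macroscopic and
mesoscopic states with no assumption on geometry. This is done exactly for
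Debye lengths that differ by at most a factor of two, which includes all the
hybrid-star models of Ref. [6]. For larger ratios, close two-sided bounds are
obtained.

Throughout, $\hbar=c=1$ and $e^2$ is the fine-structure constant.

\section{Charged mixed state}

We use the model of Refs. [5,7], with a sharp interface of constant tension
$\sgm$ and linear screening. At given temperature and baryon chemical
potential, the pressure of the phase $\nu=1,2$ depends on the local electron
chemical potential $\mu$ as
$$
P_\nu(\mu) = P_\nu + \frac{(\mu-\mu_\nu)^2}{8\pi e^2\lbd_\nu^2} \; ,
\qquad \mu_1\neq\mu_2 \; .
$$
The index $1$ is given to the phase with the shorter Debye length, which is
usually quark matter, and we write
$$
a \equiv 1/\lbd_1 \; \geq \; b \equiv 1/\lbd_2 > 0 \; .
$$

The system fills a periodic box of volume $V=L^3$. As in Ref. [2], a
configuration is described by the indicator function $\xi(\br)$ of the region
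$\mathbb{V}_1$ occupied by the first phase. The rest of the box is
$\mathbb{V}_2$, and the volumes are $V_1$ and $V_2$. The only requirement is
that the interface $\Sigma$ have a finite area $S$, that is, that
$\mathbb{V}_1$ be a set of finite perimeter. The grand potential is
$$
\Om = \sgm S - \min_{\mu} \; \sum_\nu \int_{\mathbb{V}_\nu} \left[ P_\nu(\mu)
+ \frac{|\nabla\mu|^2}{8\pi e^2} \right] d\br \; ,
$$
where the minimization yields the Poisson equation and global neutrality. The
substitution $\mu=\mu_2+(\mu_1-\mu_2)\vp$ gives
\be
\label{Om}
\Om = - P_1V_1 - P_2V_2 + \sgm S - \gamma W[\xi] \; ,
\ee
with the electrostatic gain
\be
\label{W}
W[\xi] = \min_\vp \int \left[ \, |\nabla\vp|^2 + m^2(\vp-\xi)^2 \right] d\br \; .
\ee
Here $m=a$ in $\mathbb{V}_1$ and $m=b$ in $\mathbb{V}_2$. The minimizer obeys
$\Delta\vp=m^2(\vp-\xi)$ and $0\leq\vp\leq1$. We define the {\it critical
surface tension} as
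\be
\label{sc}
\sgm_c \equiv \gamma\Gm \; , \qquad \Gm \equiv \sup \frac{W[\xi]}{S} \; ,
\ee
the supremum being over all boxes and all configurations with $S>0$.

Lower bounds on $W$ are obtained by completing squares in Eq. (\ref{W}). For
any vector field $\bX$,
\be
\label{dual}
W[\xi] \geq \int \left[ 2\xi\,\dv\bX - \bX^2 - \frac{(\dv\bX)^2}{m^2} \right]
d\br \; ,
\ee
with equality for $\bX=-\nabla\vp$. The field of a bounded germ in infinite
space decays exponentially. Cutting it off and inserting it into
Eq. (\ref{dual}), for a large box, shows that such a germ also satisfies
$W\leq\Gm S$.

For an isolated sphere of radius $R$, the potential is known [5]: $1-\vp$ is
proportional to $\sinh(ar)/r$ inside, and $\vp$ to $e^{-br}/r$ outside. This
gives
\be
\label{sphere}
\frac{W}{S} = \frac{AB}{A+B} \; , \qquad
A \equiv a\coth(aR) - \frac{1}{R} \; , \qquad B \equiv b + \frac{1}{R} \; .
\ee
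The limit $R\rightarrow\infty$ reproduces Eq. (\ref{flat}). The choice
$R=2/(a-b)$ gives $A>B=(a+b)/2$, so that $\Gm\geq(a+b)/4$. The difficult part
is to bound $\Gm$ from above, and there are two results.

\vskip 2mm

(i) {\it If $1<\lbd_2/\lbd_1\leq2$, then a sphere is optimal among all
configurations:}
\be
\label{exact}
\Gm = \max_{R>0} \; \frac{AB}{A+B} \; , \qquad
\frac{a+b}{4} < \Gm < 1.0006 \; \frac{a+b}{4} \; .
\ee
{\it If $\lbd_1=\lbd_2$, then $\Gm=a/2$.}

\vskip 2mm

(ii) {\it For any $\lbd_2\geq\lbd_1$,}
\be
\label{bounds}
\frac{a}{4} + \frac{b}{4} \; \leq \; \Gm \; \leq \; \frac{2a}{7} + \frac{b}{4} \; .
\ee

\vskip 2mm

The case of equal lengths is the known Yukawa threshold [11]. Statements (i)
and (ii) are proved in Secs. 4--6, after the physical meaning of $\sgm_c$ has
been established.

\section{Macroscopic and mesoscopic states}

We call a state stable when it minimizes the potential (\ref{Om}). Let the
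geometric weight $w=V_1/V$ be fixed, with $0<w<1$, and let $l\equiv V/S$ be the
characteristic size of the structure. The part of $\Om$ that depends on the
shapes satisfies
\be
\label{excess}
\sgm S - \gamma W \geq (\sgm-\sgm_c) S \; .
\ee
Since this holds for each configuration, it also holds on average for any
random ensemble of germs.

Suppose that $\sgm>\sgm_c$. For a single slab, the left-hand side of
Eq. (\ref{excess}) is at most $2\sgm L^2$. Hence the stable state has
$$
l \geq \frac{\sgm-\sgm_c}{2\sgm} \; L \; ,
$$
which means that it is {\it macroscopic}. Also, $\Om\geq-V\max\{P_1,P_2\}$ for
all weights, so that the Maxwell construction is exact.

Suppose now that $\sgm<\sgm_c$. By definition (\ref{sc}), there is a periodic
pattern with $\sgm S-\gamma W<0$ per cell. Fill with this pattern a slab
occupying the fraction $\frac12\min\{w,1-w\}$ of a large box, and fill the
remainder with slabs of the pure phases so as to get the weight $w$. In
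Eq. (\ref{dual}), take the field of the pattern, cut off within a fixed
distance from the boundary of the patterned block. The cutoff and the additional
interfaces cost $O(L^2)$. Therefore $\sgm S-\gamma W\leq-\epsilon V$ for large
$L$, with some $\epsilon>0$ independent of $L$. The stable state satisfies the
same inequality, and Eq. (\ref{excess}) gives
$$
l \leq \frac{\sgm_c-\sgm}{\epsilon} \; .
$$
The size of the structure stays finite as $L\rightarrow\infty$, so the stable
state is {\it mesoscopic}. At $P_1=P_2$, its pressure exceeds that of the
Maxwell construction by at least $\epsilon$.

\section{Germs of arbitrary shape}

Here the bound $\Gm\leq\Gm_0$, with a given $\Gm_0>0$, is reduced to an
inequality in one variable. It is enough to show, in each box, that the minimum
of $\Gm_0S-W$ over all $\xi$ is non-negative. The plan is to combine the
equilibrium condition for the minimizing interface with a geometric estimate,
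as was done by different means for the liquid drop [12].

Let $\vp$ and $\tilde\vp$ be the potentials of two configurations $\xi$ and
$\tilde\xi$. Using each as a trial function for the other, we get
\be
\label{var}
\int (\tilde\xi-\xi)\, h(\tilde\vp)\, d\br \leq W[\tilde\xi]-W[\xi] \leq
\int (\tilde\xi-\xi)\, h(\vp)\, d\br \; ,
\ee
where $h(\vp)\equiv a^2(1-\vp)^2-b^2\vp^2$. Thus $W$ changes by at most $a^2$
times the volume that changes phase. By the compactness of sets of bounded
perimeter, $\Gm_0S-W$ has a minimizer. If it is a pure phase, then $S=W=0$ and
there is nothing to prove.

Otherwise, we use the following regularity theorem: in three dimensions, a set
that minimizes perimeter up to a constant times the changed volume has a
$C^{1,\alpha}$ boundary without singular points (Theorems 21.8 and 28.1 of
Ref. [13]). The potential is of class $C^{1,\alpha}$, since $\Delta\vp$ is
bounded, and it depends continuously on $\xi$. Then Eq. (\ref{var}) gives the
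Young-Laplace condition
\be
\label{YL}
2\Gm_0\,\kp = h(\vp) \qquad \mbox{on } \Sigma \; ,
\ee
and $\Sigma$ is of class $C^2$ by the Schauder theory. Here
$\kp=(\kp_1+\kp_2)/2$ is the mean of the principal curvatures, equal to $1/R$
for a spherical germ of the first phase.

Let $E\equiv-{\bf n}\cdot\nabla\vp$, where the normal ${\bf n}$ points into
$\mathbb{V}_2$. Integrating Eq. (\ref{W}) by parts in each phase yields
\be
\label{flux}
W = \int_\Sigma \left[ (1-\vp)E + \vp E \right] dS = \int_\Sigma E \, dS \; .
\ee
The function $\zeta=\xi+(1-b^2/a^2)(1-\xi)\vp$ lies between $0$ and $1$, and
$(-\Delta+a^2)\vp=a^2\zeta$. So $\vp-1/2$ is the convolution of
$a^2(\zeta-1/2)$ with $e^{-ar}/4\pi r$. Any directional derivative of this
kernel has $L^1$ norm $1/a$, whence
\be
\label{grad}
|\nabla\vp| \leq a/2 \; .
\ee
Equations (\ref{flux}) and (\ref{grad}) give $\Gm\leq a/2$, which settles the
case $a=b$.

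For a positive Lipschitz profile $\psi(t)$, $t\geq0$, that decays exponentially
together with its derivative, introduce
$$
G_m[\psi;\kp] \equiv \int_0^\infty \left( \psi'^2 + m^2\psi^2 \right)
(1+\kp t)_+^2 \, dt \; ,
$$
where $x_+\equiv\max\{x,0\}$. This is the energy per unit area of a radial
function outside or inside a sphere. Its minimum over functions of any sign
with $\psi(0)=1$ is
$$
\Lambda_m(\kp) = m+\kp \quad (\kp\geq0) \; , \qquad
\Lambda_m(\kp) = m\coth\frac{m}{|\kp|} - |\kp| \quad (\kp<0) \; .
$$
The basic estimate, valid for any such profile with $\psi(0)=\vp_*$, is
\be
\label{ray}
\int_\Sigma (2\vp_*-\vp)_+ \, E \, dS \leq \int_\Sigma \left[ G_b[\psi;\kp] -
\Lambda_b(\kp) \min\{ |\vp-\vp_*| , \vp_* \}^2 \right] dS \; .
\ee

To prove it, let $t$ be the distance from a point of $\mathbb{V}_2$ to
$\Sigma$, and put
$$
v = \min\{\vp,2\psi(t)\} - \psi(t) \; , \qquad |v|\leq\psi \; .
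$$
Multiply the equation $\Delta\vp=b^2\vp$ by $(2\psi-\vp)_+=\psi-v$ and
integrate over $\mathbb{V}_2$. Where this factor is not zero, $\vp=\psi+v$, and
elsewhere $v=\psi$. Hence the left-hand side of Eq. (\ref{ray}) equals
$$
\int_{\mathbb{V}_2} \left( |\nabla\psi|^2 + b^2\psi^2 - |\nabla v|^2 - b^2v^2
\right) d\br \; \leq \; \int_{\mathbb{V}_2} D \, d\br \; ,
$$
where $D\equiv\psi'^2+b^2\psi^2-(\partial_tv)^2-b^2v^2$.

Up to a null set, $\mathbb{V}_2$ is covered exactly once by the normal rays
from $\Sigma$, each followed up to the distance $t_c$ at which it ceases to be
the shortest path to $\Sigma$. This cutoff accounts for all neighboring germs.
On a ray, $d\br=J\,dt\,dS$ with $J=(1+\kp_1t)(1+\kp_2t)$, both factors being
positive. As in the Heintze-Karcher comparison [14], the ratio
$$
\frac{J}{(1+\kp t)^2} = 1 - \frac{(\kp_1-\kp_2)^2\, t^2}{4(1+\kp t)^2}
$$
starts from $1$ and does not increase. Therefore $\int_0^{t_c}DJ\,dt$ is an
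average, with a probability measure on $0<s\leq t_c$, of the integrals
$\int_0^sD\,(1+\kp t)_+^2\,dt$.

In each of these integrals, continue $v$ to $t>s$ as $v(s)\psi(t)/\psi(s)$.
Since $|v(s)|\leq\psi(s)$, the continued $D$ is non-negative for $t>s$.
Extending the integration to infinity can then only increase the integral, so
it is at most
$$
G_b[\psi;\kp] - G_b[v;\kp] \leq G_b[\psi;\kp] - \Lambda_b(\kp)\, v(0)^2 \; .
$$
This proves Eq. (\ref{ray}).

The same estimate holds in $\mathbb{V}_1$, with $1-\vp$, $a$, and $-\kp$ in
place of $\vp$, $b$, and $\kp$, and with the same $E$. We take $\vp_*\leq1/2$
and an interior profile $U$ with $U(0)=u_*\equiv1-\vp_*$. On the interface, put
$\dlt\equiv\vp-\vp_*$. The weights multiplying $E$ in the two estimates add up
to $1+(\dlt-\vp_*)_+$. Using Eqs. (\ref{flux}) and (\ref{grad}), we arrive at
\be
\label{main}
W \leq \int_\Sigma \left[ \, G(\kp) - C(\kp)\,\dlt^2 + Q \, \right] dS \; ,
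\ee
where
$$
G(\kp) \equiv G_b[\psi;\kp] + G_a[U;-\kp] \; , \qquad
C(\kp) \equiv \Lambda_b(\kp) + \Lambda_a(-\kp) \geq a+b \; ,
$$
$$
Q \equiv (\dlt-\vp_*)_+ \left[ \Lambda_b(\kp) + a/2 \right] .
$$
By Eq. (\ref{YL}), $\kp$ is a function of $\dlt$. So $\Gm\leq\Gm_0$ follows if
the integrand in Eq. (\ref{main}) is at most $\Gm_0$ for all
$-\vp_*\leq\dlt\leq u_*$.

For the exterior we always choose $\psi=\vp_*e^{-bt}/(1+\kp_0t)$ with
$\kp_0>0$. This is a radial solution of the screening equation, and two
integrations by parts give
\be
\label{outer}
G_b[\psi;\kp] \leq \vp_*^2 \left[ b + \kp + (\kp-\kp_0)^2 \int_0^\infty
\frac{e^{-2bt}\,dt}{(1+\kp_0t)^4} \right] .
\ee

\section{Comparable screening lengths}

Let $1/2\leq b/a<1$. We first select the sphere. With $x=aR$ and
$p\equiv(1-x^2/\sinh^2x)^{1/2}$, the ratio (\ref{sphere}) is stationary in $R$
when $A=pB$, that is, when
\be
\label{radius}
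\frac{b}{a} = \frac{1}{x} \left( \frac{x\coth x-1}{p} - 1 \right) .
\ee
The right-hand side is $0.497\ldots$ at $x=3.9$ and tends to $1$ as
$x\rightarrow\infty$. So there is a solution $x>3.9$. We take the corresponding
$R$ as the unit of length. Then
$$
a>3.9 \; , \quad A=a\coth a-1>2.9 \; , \quad B=b+1>2.95 \; , \quad
p^2>0.975 \; ,
$$
and $a^2=A^2+2A+p^2$. We set
$$
\vp_* = \frac{p}{1+p} \; , \qquad u_* = \frac{1}{1+p} \; , \qquad
\Gm_0 = \frac{AB}{A+B} = Au_*^2 + B\vp_*^2 \; .
$$

Three elementary inequalities will be needed. With
$f(x)\equiv(\sinh^2x-x^2)/x^4$, they are
\be
\label{elem}
a+b \geq 2A \; , \qquad \frac{A}{f(a)} \leq 1.13 \; , \qquad
N \equiv \frac{af(a)}{\int_0^af(x)\,dx} \geq 1.09\,A \; .
\ee
The first follows from $a+b=A+B-a(\coth a-1)$ and
$$
B-A \geq \frac{(1-p^2)A}{2} \geq \frac{a}{2\sinh^2a} \geq a(\coth a-1) \; .
$$
For the other two, regard $A$ as a function of $a\geq3.9$. One has
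$af'/f\geq2a-4$, $aA'=A+p^2$, and $a\geq A+0.996$. Hence $A/f$ decreases, while
$af/A-1.09\int_0^af\,dx$ increases, its derivative being at least
$$
\frac{f}{A} \left( 2a-4-\frac{1}{A}-1.09\,A \right) > 0 \; .
$$
It remains to check the point $a=3.9$. There $A=2.9032$ and $f=2.5695$, so that
$A/f<1.13$, while
$$
N = \frac{\sum_k 7.8^k/k!}{\sum_k 7.8^k/[(k-3)\,k!]} = \frac{1188.88}{375.08}
> 3.169 > 1.09\,A \qquad (k=4,6,8,\ldots) \; .
$$

As the profiles, we take the potential of the selected sphere. Outside,
$\kp_0=1$. Inside,
$$
U = u_* \, \frac{\sinh(a\rho)}{\rho\,\sinh a} \; , \qquad \rho\equiv1-t \qquad
(0\leq t\leq1) \; ,
$$
continued for $t>1$ as $U_0e^{-a(t-1)}$, with $U_0=u_*a/\sinh a$. Put
$\eta\equiv\kp-1$. For $t<1$, the energy density is
$\rho^{-2}\partial_\rho(\rho^2U\partial_\rho U)$, and $1-\kp t=\kp\rho-\eta$.
Integrating by parts twice, we find that this region contributes to
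$G_a[U;-\kp]$ the amount
$$
Au_*^2 - (u_*^2-U_0^2)\,\eta + \eta^2 \int_{\rho_0}^1 \frac{U^2-U_0^2}{\rho^2}
\, d\rho \; , \qquad \rho_0 \equiv \frac{\eta_+}{1+\eta_+} \; .
$$
Since $u_*^2-U_0^2=\vp_*^2$, the term linear in $\eta$ cancels that in
Eq. (\ref{outer}). Thus
\be
\label{GM}
G(\kp) \leq \Gm_0 + \vp_*^2\,\eta^2 \left( M_0+M_1+M_2 \right) ,
\ee
where $M_0$ comes from the interior region $t>1$, and
$$
M_1 = \int_{\rho_0}^1 \frac{f(a\rho)}{f(a)} \, d\rho \; , \qquad
M_2 = \int_0^\infty \frac{e^{-2bt}\,dt}{(1+t)^4} \; .
$$

The term $M_0$ vanishes for $\eta\geq0$. For $\eta<0$, we use
$(1-\kp t)_+\leq|\eta|\exp[(1-1/|\eta|)(t-1)]$ and $U_0^2=\vp_*^2/[a^2f(a)]$,
which give
\be
\label{M0}
AM_0 \leq \frac{A}{f(a)\,(a-1+1/|\eta|)} \leq \frac{1.13}{2.9+1/|\eta|} \; .
\ee

To estimate $M_1$, write $f(a\rho)=\sum_jc_j\rho^{j-1}$, with $c_j\geq0$. The
mean of $j$ with the weights $c_j/j$ is $N$, so the Jensen inequality gives
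$M_1\leq(1-\rho_0^N)/N$. Let $\eta>0$ and $y=\eta+1/2$. If $2y>N$, the
convexity of ${\rm artanh}$ yields
$$
\rho_0^N = \left( \frac{2y-1}{2y+1} \right)^N \geq \frac{2y-N}{2y+N} \; .
$$
In all cases, therefore, $1/M_1\geq\max\{N,\,\eta+(N+1)/2\}$. Using
Eq. (\ref{elem}) and $A\leq B$, we get
\be
\label{M1}
AM_1 \leq \frac{B}{\max\{1.09B , \; \eta+0.545B+0.5\}} \; .
\ee

For $M_2$, set $c=2/(b+2)$. The inequality $(1+ct)/(1+t)\geq1-(1-c)t$ gives
$$
-\,\frac{d}{dt} \; \frac{(1+ct)\,e^{-2bt}}{(1+t)^4} \geq (2b+4-c)\,
\frac{e^{-2bt}}{(1+t)^4} \; .
$$
Hence, with $Y_0\equiv1+1/B^2$,
\be
\label{M2}
AM_2 \leq \frac{B}{2B+1.49} \leq \frac{1}{2Y_0^2} \; ,
\ee
where the last step uses $4/B+2/B^3<1.49$.

Next we express $\eta$ through $\dlt$. The relations $b=B-1$ and
$a^2=p^2B^2+2pB+p^2$ show that $h(\vp_*)=2\Gm_0$, and they turn Eq. (\ref{YL})
into
$$
\eta = -(1+p)BY\dlt \; , \qquad Y = Y_0 - \beta\,\frac{(1+p)\,\dlt}{B} \; ,
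\qquad \beta \equiv \frac{2-(1-p)BY_0}{2p} \; .
$$
Here $Y>0$, because $h$ decreases on $[0,1]$. Also $0.979\leq\beta\leq1$, since
$BY_0\geq2$ and $(1-p)B\leq A/[2a^2f(a)]<0.0372$. From
$Y(Y-Y_0)=\beta\eta/B^2$, it follows that
\be
\label{Y}
Y^2 \leq Y_0^2 + 2\beta\eta/B^2 \; .
\ee
Since $\vp_*\eta=-AY\dlt$ and $C\geq2A$, inequality (\ref{GM}) becomes
\be
\label{Z}
G - C\dlt^2 \leq \Gm_0 - (2-Z)A\,\dlt^2 \; , \qquad
Z \equiv AY^2(M_0+M_1+M_2) \; .
\ee
We now show that $Z<2$.

Let $\eta\geq0$. Then $-\vp_*\leq\dlt\leq0$, so that $Q=0$ and
$\eta\leq B+1+1/B<B+1.34$. Equations (\ref{M1})--(\ref{Y}) give
$$
Z \leq \left( Y_0^2 + \frac{2\eta}{B^2} \right) \left[ \frac{B}{2B+1.49} +
\frac{B}{\max\{1.09B , \; \eta+0.545B+0.5\}} \right] .
$$
The right-hand side increases up to $\eta=0.545B-0.5$. Beyond this point it is
convex, because $Y_0^2>(1.09B+1)/B^2$. So only two values have to be checked.
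At $\eta=0.545B-0.5$, it is at most
$$
\frac12 + \frac{1.09B-1}{B(2B+1.49)} + \frac{1+1.09B^{-1}+B^{-2}+B^{-4}}{1.09}
< 0.5+0.11+1.375 < 2 \; .
$$
The bound $0.11$ holds for all $B>0$, as the corresponding quadratic has a
negative discriminant. At $\eta=B+1.34$, it is at most
$$
\frac12 + \frac{2(B+1.34)}{B(2B+1.49)} + \frac{B+3.63}{1.545B+1.84}
< 0.5+0.40+1.03 < 2 \; ,
$$
both fractions being decreasing functions of $B\geq2.95$.

Let $-2/3\leq\eta<0$. Then $Y^2\leq Y_0^2<1.244$, and
Eqs. (\ref{M0})--(\ref{M2}) give
$$
Z < 0.5 + 1.244\,(0.918+0.257) < 1.97 \; .
$$
If $\eta\leq-2/3$, then Eq. (\ref{Y}) gives $Y^2\leq1+0.695B^{-2}+B^{-4}<1.094$,
so that
$$
Z < 0.5 + 1.094\,(0.918+0.390) < 1.94 \; .
$$

It remains to absorb $Q$, which is nonzero only for $\dlt>\vp_*$. There
$\vp>0.99$, so $h<0$. Consequently $\eta<-1$ and $\Lambda_b\leq b$, and
$$
Q \leq (u_*-\vp_*) \left( b+\frac{a}{2} \right) \leq 2B\,\frac{1-p}{1+p}
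< 0.06\,A\vp_*^2 \leq (2-Z)A\,\dlt^2 \; .
$$
The strict inequality is equivalent to $2(1-p^2)<0.06\,p^3$, which is true for
$p^2>0.975$.

Thus the integrand in Eq. (\ref{main}) never exceeds $\Gm_0$, and
$\Gm\leq\Gm_0$. The selected sphere has $W/S=\Gm_0$, and no sphere can exceed
$\Gm$. This proves the equality in Eq. (\ref{exact}). In the original units,
$$
\Gm \leq \frac{A+B}{4} \leq \frac{a\coth 3.9+b}{4} < 1.0006 \; \frac{a+b}{4} \; ,
$$
which completes the proof of statement (i).

\section{Arbitrary screening lengths}

We now prove the upper bound in Eq. (\ref{bounds}), in units where $a=1$. For
$b\geq1/2$, it follows from the preceding results. Since $W$ does not decrease
with $b$, for $3/8\leq b\leq1/2$ we have $\Gm<1.501/4<2/7+3/32$, and the bound
holds again.

Let $b\leq3/8$. We take
$$
\Gm_0 = \frac27+\frac{b}{4} \; , \qquad \vp_*=u_*=\frac12 \; , \qquad
\kp_0=\frac23 \; , \qquad U=\frac12\,e^{-3t/4} \; .
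$$
Then $Q=0$. The integral in Eq. (\ref{outer}) is at most $1/2$, and
$G\leq(1+b)/4+F(\kp)$, with
$$
F(\kp) = \frac14 \left[ \frac{1}{24} - \frac{7\kp}{18} + \frac{25\kp^2}{27}
\left( 1-e^{-3/(2\kp)} \right) + \frac12 \left( \kp-\frac23 \right)^2 \right] .
$$
The exponential is to be omitted for $\kp\leq0$. The function $F$ is convex,
because $G_a[U;-\kp]$ is. We have to show that
\be
\label{goal}
F(\kp) - C(\kp)\,\dlt^2 \leq \frac{1}{28} = 0.0357\ldots
\ee

Equation (\ref{YL}) reads $\kp=[(1-\vp)^2-b^2\vp^2]/(4/7+b/2)$, which decreases
with $b$ at fixed $\vp$. Taking $b=0$, and then $b=3/8$ with a positive term
proportional to $\dlt^2$ dropped, we get
\be
\label{range}
\frac{112}{85} \left( \frac{55}{256} - \frac{73}{64}\,\dlt \right) \leq \kp \leq
\frac74 \left( \frac12-\dlt \right)^2 \leq \frac74 \; .
\ee

For $\kp\leq0.28$, the left inequality gives $\dlt\geq0.665\,(0.283-\kp)$. Using
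$C\geq1$ and omitting the exponential in $F$, we bound the left-hand side of
Eq. (\ref{goal}) by
$$
\frac{19}{288} - \frac{19}{72}\,\kp + \frac{77}{216}\,\kp^2 -
0.442\,(0.283-\kp)^2 \; .
$$
This is a concave parabola whose maximum is below $0.032$.

For $0.28\leq\kp\leq0.6$, inequality (\ref{goal}) follows from the convexity of
$F$, since $F(0.28)<0.021$ and $F(0.6)<0.030$.

For $0.6\leq\kp\leq7/4$, the right inequality in Eq. (\ref{range}) gives
$$
C\dlt^2 \geq g(\kp) \equiv \left( \sqrt{\frac{4\kp}{7}} - \frac12 \right)^2
\coth\frac{1}{\kp} \; .
$$
Both factors are positive, increasing, and convex, so $g$ lies above its
tangents. To the digits shown, the tangents at $\kp=0.8$ and $\kp=1.2$ are
$$
g_1 = 0.0366+0.1944\,(\kp-0.8) \; , \qquad g_2 = 0.1578+0.4177\,(\kp-1.2) \; ,
$$
while $F(0.6)=0.0291$, $F(1)=0.1069$, and $F(7/4)=0.3950$. The convex function
$F-g_1$ is below $0.032$ at both ends of $[0.6,1]$, and $F-g_2$ is below
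$0.033$ at both ends of $[1,7/4]$. This proves Eq. (\ref{goal}), and hence
statement (ii).

A strangelet in vacuum corresponds to $b=0$. Its gain is not larger than that
for any $b>0$, so $W/S\leq2a/7$ for every bounded shape. In the notation of
Ref. [8], where $n_Q$, $\chi_Q$, and $\lbd_D$ are the charge density, charge
susceptibility, and Debye length of quark matter, $\gamma a=n_Q^2\lbd_D/2\chi_Q$.
The threshold for fragmentation into strangelets of any shape therefore
satisfies
$$
0.1325 \; \frac{n_Q^2\lbd_D}{\chi_Q} \; \leq \; \sgm_c \; \leq \; \frac17 \;
\frac{n_Q^2\lbd_D}{\chi_Q} \; .
$$
The lower value is that of Ref. [8] for spheres. No other shape can raise it by
more than $8\%$.

\vskip 2mm

To summarize, the stable mixed state of charged matter is mesoscopic for
$\sgm<\sgm_c$ and macroscopic for $\sgm>\sgm_c$. When the Debye lengths differ
by at most a factor of two, $\sgm_c$ is given exactly by Eqs. (\ref{sc}) and
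(\ref{exact}). With a relative error below $6\times10^{-4}$,
$$
\sgm_c \simeq \frac{(\mu_1-\mu_2)^2}{32\pi e^2} \left( \frac{1}{\lbd_1} +
\frac{1}{\lbd_2} \right) = \frac{(\lbd_1+\lbd_2)^2}{4\lbd_1\lbd_2} \;
\sgm_{flat} \; .
$$
For unequal lengths, the threshold is set by droplets of the more strongly
screening phase, whose radius is close to $2\lbd_1\lbd_2/(\lbd_2-\lbd_1)$. In
the models of Ref. [6], the ratio $\lbd_2/\lbd_1$ lies between $1.29$ and
$1.62$, so $\sgm_c$ exceeds the value (\ref{flat}) by about $2$ to $6\%$. At
$\lbd_2=2\lbd_1$, the excess is $12.5\%$. Above $\sgm_c$, no ramified,
multiscale, or random arrangement of germs can compete with macroscopic
separation.

For $\lbd_2>2\lbd_1$, only the bounds (\ref{bounds}) have been proved, and it
remains open whether the sphere is still optimal. All the results refer to a
first-order transition described by the potential (\ref{Om}), which leaves out
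nonlinear screening, curvature energy, and the entropy of shape fluctuations.

\end{document}
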